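\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\RP}{\mathbb{RP}^1}
\newcommand{\g}{\mathfrak g}
\newcommand{\M}{\mathcal M}
\newcommand{\p}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Teich}{Teich}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Hill}{Hill}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\hol}{hol}
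\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{Im}

\begin{document}
\sloppy

\title[Conical singularities and Hamiltonian Virasoro spaces]{Teichm\"uller spaces with arbitrary conical singularities as Hamiltonian Virasoro spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider hyperbolic metrics on a compact surface of any genus, with any number of ideal boundary circles and any number of singular points of prescribed angles $2\pi\beta_i\ge0$. The Atiyah--Bott construction gives a closed 2-form $\omega_\beta$ on their Teichm\"uller space, with a Virasoro moment map. We prove that $\omega_\beta$ is the imaginary part of a Hermitian form and find its signature at every point. The nullity is the number of $\beta_i$ which are positive integers, and the negative index is the number of pairs $(i,k)$ with $k\in\Z$ and $0<k<\beta_i$. If the boundary is non-empty, $\omega_\beta$ descends to a symplectic form on an open set of monodromy data. Every Virasoro coadjoint orbit, including those without a constant representative, is obtained from a disk with at most two cone points.
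\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A hyperbolic metric induces a projective structure on its ideal boundary, and hence a point in the dual of the Virasoro algebra. This fact underlies the Schwarzian description of Jackiw--Teitelboim gravity \cite{SSS}. Alekseev and Meinrenken \cite{AM} proved that it makes the Teichm\"uller space of smooth metrics on a bordered surface into a Hamiltonian Virasoro space. Alekseev, Dalipi and Shatashvili \cite{ADS} treated the first singular case, a disk with one cone point of angle $2\pi\beta$. Their Teichm\"uller space is an elliptic coadjoint orbit when $\beta\notin\Z$. When $\beta\in\Z$, it is presymplectic and fibres over an exceptional orbit.

In this paper we remove the restrictions on the topology and on the number of singular points, and we allow cusps. We also determine the signature of the resulting form. The computation in \cite{ADS} uses an explicit metric and a transitive action of $\Diff(S^1)$, and neither exists in general. Fenchel--Nielsen coordinates are also unavailable, because a surface with large cone angles need not have a geodesic pants decomposition. We work with the linearized Liouville equation instead.

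The closest other results concern closed surfaces. For angles below $2\pi$, K\"ahler metrics of Weil--Petersson type were constructed by Takhtajan--Zograf \cite{TZ} and Schumacher--Trapani \cite{ST}, and Mondello \cite{Mo} compared them with Goldman's form \cite{Go}. For larger angles the Weil--Petersson integral can diverge, and Mondello's comparison covers the quadratic differentials for which it converges. The holonomy map is a local diffeomorphism for non-integer $\beta_i$ \cite{Lu,Mo}. For integer $\beta_i$, its differential kills a Schiffer variation \cite{Mo}; see also \cite{Bi}. Collier, Toulisse and Wentworth \cite{CTW} obtain indefinite Hermitian forms from the Goldman form on spaces of equivariant branched minimal surfaces. On the Virasoro side, Blau and Youmans \cite{BY} use gauge theory to attach a possibly singular hyperbolic geometry to each coadjoint orbit.

We now state our results. Let $\Sigma$ be a compact connected oriented surface with $r\ge0$ boundary circles. Let $P=\{p_1,\dots,p_m\}$ be a set of interior points, and let $\beta\in[0,\infty)^m$. If $r=0$, we impose the Gauss--Bonnet condition
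\begin{equation}\label{GB}
\chi(\Sigma)+\sum_i(\beta_i-1)<0,
\end{equation}
without which there are no metrics to consider. If $r\geq 1$, there is no condition. Let $\Hyp^\beta(\Sigma,P)$ be the space of hyperbolic metrics with ideal boundary $\p\Sigma$ and angle $2\pi\beta_i$ at $p_i$ (Definition \ref{def:hyp}), and put
\[
\Teich^\beta(\Sigma,P)=\Hyp^\beta(\Sigma,P)/\Diff_0(\Sigma;\p\Sigma,P).
\]
Here we divide by the identity component of the group of diffeomorphisms fixing $\p\Sigma\cup P$ pointwise. Let $\Teich(\Sigma,P)$ be the quotient of the space of complex structures on $\Sigma$ by the same group.

\begin{maintheorem}\label{thm1}
For every $\beta$, we have $\Teich^\beta(\Sigma,P)\cong\Teich(\Sigma,P)$. The Atiyah--Bott form induces a closed 2-form $\omega_\beta$ on this space, invariant under the mapping class group and under $\wt{\Diff}(S^1)^r$. The boundary Hill potentials define an equivariant moment map
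\[
\Phi=(T_1,\dots,T_r):\Teich^\beta(\Sigma,P)\to\Hill(S^1)^r .
\]
\end{maintheorem}

Our main result describes how $\omega_\beta$ depends on the angles. Put
\[
N_0=\#\{i:\beta_i\in\Z_{>0}\},\qquad N_-=\#\{(i,k):k\in\Z,\ 0<k<\beta_i\}.
\]
For $r\ge1$, the role of the coadjoint orbit is played by a manifold $\M^\beta$ of monodromy data (Section \ref{sec:mon}). The map $\Mon:\Teich^\beta(\Sigma,P)\to\M^\beta$ records the holonomy of a metric and the boundary values of its developing map. In infinite dimensions, ``symplectic'' means closed with zero kernel.

\begin{maintheorem}\label{thm2}
Let $\Sigma$, $P$ and $\beta$ be as above.
\begin{enumerate}
\item[(i)] The form $\omega_\beta$ is the imaginary part of a Hermitian form $h_\beta$ on $\Teich(\Sigma,P)$. At every point, the kernel of $h_\beta$ has complex dimension $N_0$, and the largest dimension of a negative definite subspace is $N_-$. Thus $\omega_\beta$ is symplectic if and only if no $\beta_i$ is a positive integer, and $h_\beta$ is a K\"ahler metric if and only if all $\beta_i<1$.
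\item[(ii)] Let $r\ge1$. Together with the values of the developing map at the points with $\beta_i\in\Z_{>0}$, the map $\Mon$ gives a local diffeomorphism
\[
\Teich^\beta(\Sigma,P)\longrightarrow\M^\beta\times\HH^{N_0}.
\]
The image of $\Mon$ is open. It is a Hamiltonian Virasoro space with a symplectic form $\Omega$, and $\omega_\beta=\Mon^*\Omega$.
\end{enumerate}
\end{maintheorem}

To our knowledge, the formula for the negative index is new for closed surfaces as well. Our last result concerns the disk. We write $\omega_{\rm KKS}$ for the Kirillov--Kostant--Souriau form; the orbits are listed in Section \ref{sec:orbits}.

\begin{maintheorem}\label{thm3}
Let $\Sigma$ be the closed disk.
\begin{enumerate}
\item[(i)] Suppose that $m\geq1$ and $\beta_2,\dots,\beta_m\in\Z_{>0}$, and put $n=\sum_{i\ge2}(\beta_i-1)$. The image of $\Phi$ is the orbit of the constant $(\beta_1+n)^2/4$ if $\beta_1>0$, and the parabolic orbit $\mathcal P_n^+$ if $\beta_1=0$. In both cases $\omega_\beta=\Phi^*\omega_{\rm KKS}$.
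\item[(ii)] For every Virasoro coadjoint orbit $\mathcal O\subset\Hill(S^1)$, there are $m\le2$ cone angles and a $\wt{\Diff}(S^1)$-orbit $Y\subset\Teich^\beta(\Sigma,P)$ of codimension at most one such that $\Phi(Y)=\mathcal O$ and $\omega_\beta|_Y=\Phi^*\omega_{\rm KKS}$. If $\mathcal O$ contains no constant potential, two points are necessary.
\end{enumerate}
\end{maintheorem}

The main theorems of \cite{ADS} are the case of the disk with $m=1$ and $\beta_1>0$. For non-integer $\beta_1$, the map $\Mon$ is then a bijection onto a component of $\M^\beta$. This global statement does not generalize: already for two non-integer cone points on a disk, $\Mon$ can fail both to be injective and to map onto a component (Proposition \ref{prop:global}). We do not determine the image of $\Phi$ for a general surface.

Section 2 collects the facts we need about Hill potentials. Section 3 introduces the Teichm\"uller spaces, their monodromy data and their infinitesimal deformations. In Section 4 we construct and compute $\omega_\beta$ and prove the three theorems. Appendix A establishes existence, regularity and smooth dependence for the metrics.

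\section{Virasoro coadjoint orbits}

\subsection{Hill potentials and developing maps}
The group $G=\mathrm{PSL}(2,\R)$ acts on the closed upper half-plane $\ol\HH=\HH\cup\RP$. We identify $\left(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right)\in\g_\C=\mathfrak{sl}(2,\C)$ with the vector field $X(\zeta)\p_\zeta$, where $X(\zeta)=b+2a\zeta-c\zeta^2$. The element $E_w=(\zeta-w)^2$ satisfies
\begin{equation}\label{trace}
\Tr(E_wX)=-X(w).
\end{equation}

A \emph{developing map} on the circle is an orientation preserving local diffeomorphism $f:\R\to\RP$ such that $f(x+2\pi)=Mf(x)$ for some $M\in G$, called the monodromy. Its Hill potential is $T=\frac12\mathcal S(f)$, where $\mathcal S$ is the Schwarzian derivative. Define $\hat f(x)\in G$ by $\hat f(x)(\epsilon)=f(x+\epsilon)+O(\epsilon^3)$. Then
\begin{equation}\label{osc}
\hat f^{-1}\hat f'=\begin{pmatrix}0&1\\-T&0\end{pmatrix}.
\end{equation}
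Hence $f\mapsto(\hat f(0),T)$ identifies the space of developing maps with $G\times\Hill(S^1)$, where $\Hill(S^1)$ is the space of smooth $2\pi$-periodic potentials. Throughout, a dot denotes a derivative along a family.

\begin{lemma}\label{lem:subm}
The map $f\mapsto M$ is a submersion.
\end{lemma}

\begin{proof}
Vary $T$ with $\hat f(0)$ fixed. By \eqref{osc}, $\dot MM^{-1}=\int_0^{2\pi}\dot T\,\Ad_{\hat f(x)}E_0\,dx$. The element $\Ad_{\hat f(x)}E_0$ is a non-zero vector field with a double zero at $f(x)$. Three such fields with distinct zeros span $\g$.
\end{proof}

\subsection{Orbits and KKS forms}\label{sec:orbits}
The Virasoro coadjoint action on $\Hill(S^1)$ is induced by reparametrization of $f$. A vector field $v(x)\p_x$ acts by $\delta_vT=\frac12v'''+2Tv'+T'v$. In the normalization of \cite{ADS},
\begin{equation}\label{KKS}
\omega_{\rm KKS}(\delta_{v_1}T,\delta_{v_2}T)=-\int_{S^1}v_1\,\delta_{v_2}T\,dx .
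\end{equation}

Lifting $f$ to the universal cover of $\RP$ lifts $M$ to an element $\wt M$ of the universal cover $\wt G$. Let $\tau(\wt M)$ be its translation number, normalized so that the rotation $R_\alpha\in\wt G$ by the angle $2\pi\alpha$ about $i\in\HH$ has $\tau=\alpha$. Two potentials lie on the same orbit if and only if their lifted monodromies are conjugate. The complete list of orbits is as follows \cite{LP,BFP}.
\begin{itemize}
\item The orbits of the constants $\alpha^2/4$, $\alpha>0$, with $\wt M$ conjugate to $R_\alpha$. They are called exceptional if $\alpha\in\Z$ and elliptic otherwise.
\item The orbits $\mathcal H_{n,\ell}$, $n\in\Z_{\ge0}$, $\ell>0$, with $\tau=n$ and $M$ hyperbolic of translation length $\ell$.
\item The orbits $\mathcal P_n^+$, $n\ge0$, and $\mathcal P_n^-$, $n\ge1$, with $\tau=n$ and $M$ parabolic. For $\mathcal P^\pm_n$, the element $\wt M$ is a limit of elliptic elements with $\tau\to n\pm0$.
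\end{itemize}
The orbits without a constant potential are $\mathcal H_{n,\ell}$ and $\mathcal P_n^\pm$ with $n\ge1$.

\section{Teichm\"uller spaces with conical singularities}

\subsection{Hyperbolic $0$-metrics}
Put $\Sigma^*=\Sigma\setminus P$ and $\Sigma^\circ=\Sigma^*\setminus\p\Sigma$, and let $\wt\Sigma^*$ be the universal cover of $\Sigma^*$. We identify each oriented boundary circle with $\R/2\pi\Z$. The model cone and cusp metrics are
\[
g^\beta=\frac{4\beta^2|z|^{2\beta-2}}{(1-|z|^{2\beta})^2}|dz|^2\quad(\beta>0),\qquad g^0=\frac{|dz|^2}{|z|^2\log^2|z|}.
\]

\begin{definition}\label{def:hyp}
The space $\Hyp^\beta(\Sigma,P)$ consists of the metrics $g$ of curvature $-1$ on $\Sigma^\circ$ which are conformal for some smooth complex structure on $\Sigma$ and satisfy two conditions. First, $g$ is a $0$-metric: for a boundary defining function $\varrho$, the tensor $\varrho^2g$ extends to a smooth metric along $\p\Sigma$. Second, in a holomorphic coordinate centred at $p_i$, the function $\log(g/g^{\beta_i})$ is bounded near $p_i$.
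\end{definition}

For $\beta_i>0$, the second condition is equivalent to the one in \cite{ADS}, by the appendix of that paper and part (ii) of the next theorem. The theorem is proved in Appendix \ref{app}.

\begin{theorem}\label{thm:unif}
\begin{enumerate}
\item[(i)] Each complex structure on $\Sigma$ admits exactly one conformal metric $g\in\Hyp^\beta(\Sigma,P)$.
\item[(ii)] The developing map of $g$ extends to a local diffeomorphism $f:\wt\Sigma^*\to\ol\HH$ taking the boundary to $\RP$. Near $p_i$ there is a holomorphic coordinate, called a normal coordinate, in which $g=g^{\beta_i}$.
\item[(iii)] For a smooth family of complex structures, the developing maps and normal coordinates can locally be chosen to form smooth families, up to the boundary and at $p_i$ respectively.
\end{enumerate}
\end{theorem}

Part (i) gives $\Teich^\beta(\Sigma,P)\cong\Teich(\Sigma,P)$. We use the standard structure of a complex Fr\'echet manifold on this space \cite{ES,Se}. Its smooth families lift locally to smooth families of complex structures, and its tangent space is
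\[
\mathcal T=\{\text{smooth Beltrami differentials}\}\big/\{\db v:\ v|_{\p\Sigma\cup P}=0\},
\]
where $v$ is a smooth vector field of type $(1,0)$. Smoothness of maps and openness of sets can be tested on finite-dimensional smooth families \cite{KM}.

We call a family of metrics \emph{normalized} if it is constant near $P$. By (iii) and isotopy extension, every smooth family in $\Teich^\beta(\Sigma,P)$ lifts locally to a normalized family.

\subsection{Monodromy data}\label{sec:mon}
Let $\mathcal C_i\subset G$ be the conjugacy class of the rotation by $2\pi\beta_i$ if $\beta_i>0$, and of $w\mapsto w+2\pi$ if $\beta_i=0$. A \emph{monodromy datum} is a homomorphism $\hol:\pi_1(\Sigma^*)\to G$ sending the loop around $p_i$ into $\mathcal C_i$, together with an equivariant orientation preserving local diffeomorphism $\p\wt\Sigma^*\to\RP$. Let $\M^\beta$ be the set of data modulo $G$. A metric determines such a class, and $\Diff_0(\Sigma;\p\Sigma,P)$ does not change it. This defines the map $\Mon$.

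Suppose that $r\ge1$. A datum is given by two elements of $G$ for each handle, elements of the $\mathcal C_i$, and $r$ developing maps on the circle. These are subject to one $G$-valued relation, which contains each boundary monodromy once. By Lemma \ref{lem:subm}, the relation cuts out a submanifold of codimension three. The condition $\hat f(x_0)=1$ at a base point $x_0\in\p\wt\Sigma^*$ is a global slice for $G$. Hence $\M^\beta$ is a Fr\'echet manifold.

Choose a component $\wt D_i\subset\wt\Sigma^*$ over a small punctured disk around each $p_i$. If $\beta_i\in\Z_{>0}$, the developing map with $\hat f(x_0)=1$ has a limit in $\HH$ as one approaches $p_i$ in $\wt D_i$. We call it the branch value.

\begin{proposition}\label{prop:ET}
For $r\ge1$, the monodromy datum and the branch values define a local diffeomorphism $\Teich^\beta(\Sigma,P)\to\M^\beta\times\HH^{N_0}$.
\end{proposition}

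\begin{proof}
The map is smooth by Theorem \ref{thm:unif}. We invert it by the Ehresmann--Thurston argument. Fix a metric with developing map $f$, holonomy $\hol$ and image $e_0$. Let $e$ be near $e_0$, with holonomy $\hol_e$ and boundary map $f_e$. We look for a map $k_e:\wt\Sigma^*\to G$ such that
\[
k_e(\gamma x)=\hol_e(\gamma)\,k_e(x)\hol(\gamma)^{-1},\qquad k_e|_{\p\wt\Sigma^*}=\hat f_e\hat f^{-1}.
\]
On $\wt D_i$ we require $k_e$ to be a constant which conjugates the old local holonomy to the new one, and which moves the old branch value to the new one if $\beta_i\in\Z_{>0}$. Such maps are sections of a bundle over $\Sigma^*$ depending smoothly on $e$, and $k_{e_0}=1$ is a solution. Patching local solutions close to $1$ by a partition of unity gives $k_e$, depending smoothly on $e$.

The map $x\mapsto k_e(x)f(x)$ is $\hol_e$-equivariant. It is a local diffeomorphism for $e$ near $e_0$, since this needs to be checked only over a compact subset of $\Sigma^*$. It defines a metric in $\Hyp^\beta(\Sigma,P)$ with image $e$. We have obtained a smooth local right inverse.

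To see that it is also a left inverse, let $g_t,g'_t$ be normalized families with $g_0=g'_0$ and with equal images. For small $t$, the equation $f'_t=f_t\circ\phi_t$ defines a map $\phi_t$ close to the identity on the complement of small disks around $P$. It fixes $\p\Sigma$. On $\wt D_i$ we have $f_t=k_tf_0$ and $f'_t=k'_tf_0$ with $k_t,k'_t\in G$. The element $k_t^{-1}k_t'$ centralizes the local holonomy and fixes the branch value if there is one. It is therefore induced by a rotation of the normal coordinate, and $\phi_t$ extends over the disk as this rotation. Thus $\phi_t\in\Diff_0(\Sigma;\p\Sigma,P)$ and $g'_t=\phi_t^*g_t$.
\end{proof}

\subsection{Infinitesimal deformations}
Fix $g\in\Hyp^\beta(\Sigma,P)$. In a holomorphic coordinate $z=x+iy$, write $g=\rho|dz|^2$, $\p=\p_z$, $\db=\p_{\bar z}$ and $d^2z=dx\,dy$. The curvature equation is $\p\db\log\rho=\rho/2$. For a vector field $V$, a Beltrami differential $\mu$ and a function $u$, put
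\[
DV=\rho^{-1}\p(\rho V),\quad D\mu=\rho^{-1}\p(\rho\mu),\quad Lu=\p\db u-\tfrac12\rho u,\quad \nabla^2u=\rho\,\p(\rho^{-1}\p u).
\]
These are a function, a $(0,1)$-form, a $(1,1)$-form and a quadratic differential, respectively. Let $S=\p^2\log\rho-\frac12(\p\log\rho)^2$ be the Schwarzian derivative of the developing map. Differentiation gives
\begin{equation}\label{ids}
\begin{gathered}
\db DV=D\db V+\tfrac12\rho V,\qquad L(DV)=\p D\db V,\\
\nabla^2DV=\p^3V+2S\,\p V+(\p S)V.
\end{gathered}
\end{equation}

In a normal coordinate at $p_i$, where we write $\beta$ for $\beta_i$, we have $S=(1-\beta^2)/(2z^2)$. The function $\lambda=1+z\p\log\rho$ equals $\beta\frac{1+|z|^{2\beta}}{1-|z|^{2\beta}}$ if $\beta>0$, and $-1/\log|z|$ if $\beta=0$. It satisfies
\begin{equation}\label{local}
Dz^{k+1}=(\lambda+k)z^k\quad(k\in\Z),\qquad z\p\lambda=\bar z\db\lambda=\tfrac12\rho|z|^2 .
\end{equation}
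As $z\to0$, we have $\lambda\to\beta$ and $\rho|z|^2\to0$. We also note that
\begin{equation}\label{killing}
\ol{Dz}=Dz,\qquad\text{and}\qquad \ol{Dz^{1+\beta}}=Dz^{1-\beta}\quad\text{if }\beta\in\Z_{>0}.
\end{equation}

Call $\mu$ \emph{admissible} if it vanishes near $P$ and vanishes to infinite order along $\p\Sigma$. Every class in $\mathcal T$ has an admissible representative. Indeed, near $p_i$ one solves $\db v=\mu$ with $v(p_i)=0$. Along the boundary one solves it as a formal power series in the normal variable with $v|_{\p\Sigma}=0$, and applies Borel's lemma.

\begin{lemma}\label{lem:u}
For admissible $\mu$, the equation $Lu=\p D\mu$ has a unique bounded solution $u=u_\mu$ on $\Sigma^\circ$. It is smooth up to $\p\Sigma$, where $u=O(\varrho^2)$. Near $p_i$,
\[
u=Da+\ol{Db}
\]
for holomorphic vector fields $a,b$ vanishing at $p_i$. In particular, $|z|\,|du|\to0$ at $p_i$, with the Euclidean norm of $du$.
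\end{lemma}

\begin{proof}
Uniqueness follows from Lemma \ref{lem:max}, since $L=\frac\rho4(\Delta_g-2)$. Let $g_t$ be the metric for the complex structure with Beltrami coefficient $t\mu$, and let $f_t$ be its developing map. The vector field $V=\dot f/\p f$ on $\wt\Sigma^*$ satisfies $\db V=\mu$, and
\[
\sigma_\mu:=\tfrac12\operatorname{tr}_g\dot g=DV+\ol{DV}.
\]
By \eqref{ids}, $L\sigma_\mu=\p D\mu+\ol{\p D\mu}$. By Theorem \ref{thm:unif}(iii), $\sigma_\mu$ is smooth up to $\p\Sigma$. Near $p_i$ it equals $D\dot z+\ol{D\dot z}$, where the variation $\dot z$ of the normal coordinate is holomorphic and vanishes at $p_i$. Hence $u=\frac12(\sigma_\mu-i\sigma_{i\mu})$ is a bounded solution of the required form near $P$.

In a boundary chart given by $f$ we have $\rho=y^{-2}$. The function $y^2(u_{xx}+u_{yy})-2u$ then vanishes to infinite order at $y=0$, so $u=O(y^2)$. The last assertion follows from \eqref{local} and the formula $Da=\p a+(\lambda-1)a/z$.
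\end{proof}

Following the usual construction of harmonic Beltrami differentials (compare \cite{ST}), put
\begin{equation}\label{Wq}
W_\mu=2\rho^{-1}(\db u_\mu-D\mu),\qquad q_\mu=\rho\,\ol{(\mu-\db W_\mu)}.
\end{equation}
For large angles, the vector field $W_\mu$ may be unbounded and $\int|q_\mu|^2\rho^{-1}d^2z$ may diverge.

\begin{lemma}\label{lem:q}
The field $W_\mu$ vanishes on $\p\Sigma$. The quadratic differential $q_\mu$ is holomorphic on $\Sigma^\circ$ and smooth up to $\p\Sigma$. If $b=\sum_{k\ge0}b_kz^{k+1}$ in a normal coordinate at $p_i$, then
\begin{equation}\label{qexp}
q_\mu=-2\sum_{k\ge1}k(k^2-\beta_i^2)\,b_kz^{k-2}.
\end{equation}
\end{lemma}

\begin{proof}
We omit the subscript $\mu$. The equation for $u$ says that $DW=u$. By \eqref{ids}, $D\db W=\db u-\frac12\rho W=D\mu$, and so $\p\bar q=0$. At the boundary, $W$ is smooth and $O(\varrho^3)$, so $q$ is smooth. Near $p_i$ we have $q=-2\nabla^2\bar u$. The first identity in \eqref{ids} gives $\nabla^2\ol{Da}=0$, and the third gives $\nabla^2Dz^{k+1}=k(k^2-\beta_i^2)z^{k-2}$.
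\end{proof}

\section{Symplectic structures}

\subsection{The Atiyah--Bott 2-form}
A local oriented orthonormal coframe for $g$ amounts to a local lift $F$ of the developing map to $G$, with $F\cdot i=f$. The associated flat connection is $A=F^{-1}dF$. We use the Drinfeld--Sokolov gauge at the boundary, in its Fefferman--Graham form \cite{AM}.

Let $g_t$ be a normalized family, with $t$ near $0$. Fix collar coordinates $(x,y)$ in which $x$ is the boundary parameter. The map $(x,y)\mapsto\hat f_t(x)(iy)$ is an equivariant local diffeomorphism near $y=0$, and it agrees with $f_t$ on $y=0$. After acting by a family in $\Diff_0(\Sigma;\p\Sigma,P)$ supported in a collar, we may assume that it equals $f_t$ near the boundary. There we take $F=\hat f\cdot\operatorname{diag}(y^{1/2},y^{-1/2})$, so that
\begin{equation}\label{DS}
A=\begin{pmatrix}\frac{dy}{2y}&\frac{dx}{y}\\[2pt]-yT\,dx&-\frac{dy}{2y}\end{pmatrix}.
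\end{equation}
Choose a smooth family of bundle isometries $(T\Sigma^\circ,g_t)\to(T\Sigma^\circ,g_0)$ which is the identity near $P$ and at $t=0$, and which matches these coframes near $\p\Sigma$. Pulling back coframes of $g_0$, we obtain connections $A_t$ on a fixed bundle. Their Atiyah--Bott form \cite{AtB}, evaluated on two directions in the parameter space, is
\[
\omega_{\rm AB}(\p_1,\p_2)=\int_\Sigma\Tr(\dot A_1\wedge\dot A_2).
\]
The integrand has compact support in $\Sigma^\circ$, because $\dot A$ vanishes near $P$ and is strictly lower triangular near $\p\Sigma$. In particular, the term at the cone point which is subtracted in \cite{ADS} does not appear. The form $\omega_{\rm AB}$ is closed, being the differential of the 1-form $\frac12\int\Tr((A_t-A_0)\wedge\dot A)$.

\begin{definition}
A \emph{primitive} for a first order variation of a monodromy datum is a smooth map $\xi:\wt\Sigma^*\to\g_\C$ such that
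\begin{enumerate}
\item[(a)] $\xi(\gamma x)=\Ad_{\hol(\gamma)}\xi(x)+\big(\frac{d}{dt}\hol(\gamma)\big)\hol(\gamma)^{-1}$;
\item[(b)] $d\xi=0$ over a neighbourhood of $P$;
\item[(c)] $\xi=\big(\frac d{dt}\hat f\big)\hat f^{-1}$ on $\p\wt\Sigma^*$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:prim}
For any primitives $\xi_1,\xi_2$ of the two variations,
\begin{equation}\label{prim}
\omega_{\rm AB}(\p_1,\p_2)=\int_\Sigma\Tr(d\xi_1\wedge d\xi_2).
\end{equation}
This number depends only on the variations of the monodromy datum modulo $G$. Hence $\omega_{\rm AB}$ descends to a closed 2-form $\omega_\beta$ on $\Teich^\beta(\Sigma,P)$.
\end{proposition}

\begin{proof}
The map $\xi=\dot FF^{-1}$ is globally defined on $\wt\Sigma^*$, since the transition functions do not depend on $t$. It is a primitive, and $\dot A=F^{-1}(d\xi)F$. This proves \eqref{prim} for one choice of primitives. Two primitives of the same variation differ by a section $s$ of the flat $\g_\C$-bundle which vanishes on $\p\Sigma$. The 1-form $\Tr(s\,d\xi_2)$ vanishes on $\p\Sigma$ and near $P$, so $\int\Tr(ds\wedge d\xi_2)=0$ by Stokes' theorem. Finally, conditions (a)--(c) involve only the datum and its variation. Acting by a family of elements of $G$ changes $\xi$ by a constant conjugation and an additive constant, which does not affect \eqref{prim}.
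\end{proof}

\begin{proposition}\label{prop:moment}
Let $v^\sharp$ be the vector field on $\Teich^\beta(\Sigma,P)$ generated by a vector field $v(x)\p_x$ on $\p\Sigma$. Then
\begin{equation}\label{moment}
\omega_\beta(v^\sharp,\cdot)=-\int_{\p\Sigma}v\,\delta T\,dx,
\end{equation}
where $\delta$ is the differential on Teichm\"uller space.
\end{proposition}

\begin{proof}
The group $\wt{\Diff}(S^1)^r$ acts through isotopies supported in a collar. These reparametrize the boundary maps and preserve the holonomy. A primitive $\xi_1$ for $v^\sharp$ is therefore a section of the flat bundle, and \eqref{prim} equals $\int_{\p\Sigma}\Tr(\xi_1\xi_2')\,dx$. On the boundary, the vector field $\Ad_{\hat f}^{-1}\xi_1$ takes the value $\dot f/f'=v$ at $\zeta=0$. By \eqref{osc}, $\Ad_{\hat f}^{-1}\xi_2'=\dot TE_0$. Now apply \eqref{trace}.
\end{proof}

\subsection{Computation of the form}
For admissible $\mu_1,\mu_2$, define
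\[
h_\beta(\mu_1,\mu_2)=\int_\Sigma q_{\mu_1}\,\mu_2\,d^2z .
\]
The integral converges for all angles, since $\mu_2$ vanishes near $P$. It is antilinear in $\mu_1$ and linear in $\mu_2$.

\begin{theorem}\label{thm:herm}
The form $h_\beta$ is Hermitian and descends to $\mathcal T$. Moreover, $\omega_\beta=\im h_\beta$.
\end{theorem}

\begin{proof}
Write $u_j,W_j,q_j$ for the objects attached to $\mu_j$. We omit $d^2z$ from the integrals.

\emph{Step 1.} By Lemma \ref{lem:u}, Green's formula has no boundary terms for the functions $u_j$ and $\bar u_j$. Thus $\int u_1Lu_2$ is symmetric and $\int\bar u_1Lu_2$ is Hermitian. Integrating by parts twice, we find
\[
h_\beta(\mu_1,\mu_2)=\int\big(\rho\bar\mu_1\mu_2+\rho\ol W_1D\mu_2\big)
=\int\big(\rho\bar\mu_1\mu_2-2\ol{D\mu_1}\,D\mu_2-2\bar u_1Lu_2\big).
\]
Hence $h_\beta$ is Hermitian. Suppose that $\mu_2=\db v$ with $v|_{\p\Sigma\cup P}=0$. Since $q_1$ has at most simple poles, $\int q_1\mu_2=\int\db(q_1v)=0$. So $h_\beta$ descends to $\mathcal T$.

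\emph{Step 2.} We construct a complex primitive. This is a form of the passage from flat connections to projective connections; compare \cite{Ka}. Consider a normalized family whose derivative $\mu$ is admissible; every tangent vector arises in this way. Use $w=f$ as a local coordinate, and put $V=\dot f$, so that $\db V=\mu$. Set
\[
\eta=V+\p V\,(\zeta-w)+\tfrac12\p^2V\,(\zeta-w)^2\in\g_\C .
\]
This is the element of $\g_\C$ with the same holomorphic 2-jet as $V$ at $w$. This description is M\"obius invariant, so $\eta$ is defined on all of $\wt\Sigma^*$ and satisfies (a). Near $P$, the field $V$ is locally an element of $\g$, which gives (b). On the boundary, $\p V$ and $\p^2V$ equal the tangential derivatives of $V$, because $\mu$ vanishes there to infinite order. This gives (c).

We have $\p\eta=\frac12\p^3V\,E_w$, and $\db\eta$ takes the value $\mu$ at $\zeta=w$. Using \eqref{trace}, \eqref{prim} and $dw\wedge d\bar w=-2i\,d^2w$, we obtain
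\begin{equation}\label{oper}
\omega_\beta(\mu_1,\mu_2)=i\int\big(\p^3V_1\,\mu_2-\p^3V_2\,\mu_1\big).
\end{equation}

\emph{Step 3.} The function $DV+\ol{DV}=\frac12\operatorname{tr}_g\dot g$ is bounded and has the same image under $L$ as $u+\bar u$. Hence the two are equal. By \eqref{ids} and \eqref{Wq}, $\rho^{-1}\db(u-DV)=\frac12(W-V)$. Since $S=0$ in the coordinate $w$, it follows that
\[
\p^3V=\nabla^2DV=\nabla^2u+\nabla^2\ol{(u-DV)}=\nabla^2u+\tfrac12\rho\,\ol{\db(W-V)}=\nabla^2u-\tfrac12q .
\]
The expression $\int\mu_2\nabla^2u_1=\int u_1\,\p D\mu_2=\int u_1Lu_2$ is symmetric, so it cancels in \eqref{oper}. We are left with
\[
\omega_\beta(\mu_1,\mu_2)=-\tfrac i2\big(h_\beta(\mu_1,\mu_2)-h_\beta(\mu_2,\mu_1)\big)=\im h_\beta(\mu_1,\mu_2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The identification of spaces is Theorem \ref{thm:unif}(i), and the form is constructed in Proposition \ref{prop:prim}. The definition of $h_\beta$ uses neither the marking nor the boundary parametrization, which gives the invariance. The map $\Phi$ is equivariant by the definition of the coadjoint action, and it is a moment map by Proposition \ref{prop:moment}.
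\end{proof}

\subsection{Kernel and signature}
Choose cutoff functions $\chi_i$ supported in disjoint normal coordinate disks, with $\chi_i=1$ near $p_i$. For $k\ge1$, the Schiffer variation
\[
\nu_{ik}=z^{1-k}\,\db\chi_i
\]
is an admissible Beltrami differential. Write $b_{ik}$ for the coefficient $b_k$ of Lemma \ref{lem:q} at $p_i$. By Stokes' theorem and \eqref{qexp},
\begin{equation}\label{res}
h_\beta(\mu,\nu_{ik})=-\pi\operatorname{Res}_{p_i}(z^{1-k}q_\mu)=2\pi k(k^2-\beta_i^2)\,b_{ik}.
\end{equation}
The next three propositions deal with $k=\beta_i$, $k<\beta_i$ and $k>\beta_i$.

\begin{proposition}\label{prop:ker}
The classes $\nu_{i\beta_i}$ with $\beta_i\in\Z_{>0}$ form a basis of $\ker h_\beta$.
\end{proposition}

\begin{proof}
These classes lie in the kernel by \eqref{res}. Conversely, let $\mu$ lie in the kernel. Pairing with Beltrami differentials of compact support shows that $q_\mu=0$, that is, $\mu=\db W_\mu$ on $\Sigma^*$. By \eqref{qexp}, $b_k=0$ at $p_i$ unless $k=0$ or $k=\beta_i$. Put $c_i=\bar b_{i\beta_i}$ if $\beta_i\in\Z_{>0}$, and $c_i=0$ otherwise. By \eqref{killing} and the first identity in \eqref{ids}, near $p_i$ we have
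\[
u_\mu=D(a+\bar b_0z+c_iz^{1-\beta_i}),\qquad W_\mu=a+\bar b_0z+c_iz^{1-\beta_i}.
\]
Thus $W_\mu-\sum c_i\chi_iz^{1-\beta_i}$ is smooth on $\Sigma$ and vanishes on $\p\Sigma\cup P$. So $\mu=\sum c_i\nu_{i\beta_i}$ in $\mathcal T$.

For independence, suppose that $\sum c_i\nu_{i\beta_i}=\db v$ with $v|_{\p\Sigma\cup P}=0$ and some $c_i\ne0$. Then $\sum c_i\chi_iz^{1-\beta_i}-v$ is a non-zero meromorphic vector field vanishing on $\p\Sigma$. This forces $r=0$. The field has no poles outside $P$, and it has order at least $1-\beta_i$ at every $p_i$. Hence $\chi(\Sigma)\ge\sum(1-\beta_i)$, contradicting \eqref{GB}.
\end{proof}

\begin{proposition}\label{prop:neg}
The classes $\nu_{ik}$ with $0<k<\beta_i$ are linearly independent, and $h_\beta$ is negative definite on their span $\mathcal N$.
\end{proposition}

\begin{proof}
Let $v=\sum_i\sum_{0<k<\beta_i}c_{ik}\chi_iz^{1-k}$ with some $c_{ik}\ne0$. On $\Sigma^*$ put $\nu=\db v=\sum c_{ik}\nu_{ik}$ and $U=u_\nu-Dv$. We will show that
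\begin{equation}\label{energy}
h_\beta(\nu,\nu)=-\int_\Sigma\big(2|\db U|^2+\rho|U|^2\big)\,d^2z .
\end{equation}
This suffices, because $U$ is unbounded by \eqref{local}, and hence non-zero.

By \eqref{ids}, $LU=0$ on $\Sigma^\circ$. Therefore $\p(\bar U\db U)=|\db U|^2+\frac12\rho|U|^2$. Let $\Sigma_\epsilon$ be the complement of the disks $|z|<\epsilon$ around $P$, and write $z=\epsilon e^{i\theta}$ on their boundaries. Since $U$ vanishes on $\p\Sigma$,
\begin{equation}\label{green}
\int_{\Sigma_\epsilon}\big(2|\db U|^2+\rho|U|^2\big)\,d^2z=-\sum_i\int_0^{2\pi}\bar U\,\bar z\db U\,d\theta .
\end{equation}
Fix $i$ and drop it from the notation. For $0<k<\beta$, the Fourier component of $U$ proportional to $e^{-ik\theta}$ is
\[
U_k=-c_k(\lambda-k)z^{-k}+\bar b_k(\lambda+k)\bar z^k .
\]
The remainder $R=U-\sum U_k$ is bounded, and $\bar z\db R\to0$. The operator $\bar z\db$ preserves Fourier components, so $R$ does not contribute to the limit of \eqref{green}. With $\kappa=\frac12\rho|z|^2=O(\epsilon^{2\beta})$, equation \eqref{local} gives
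\[
\bar z\db U_k=-c_k\kappa z^{-k}+\bar b_k\big(\kappa+k(\lambda+k)\big)\bar z^k .
\]
The $|c_k|^2$ term of $\bar U_k\,\bar z\db U_k$ is $O(\epsilon^{2\beta-2k})$, which tends to zero because $k<\beta$. The $b_kc_k$ term is $O(\epsilon^{2\beta})$, and the $|b_k|^2$ term is $O(\epsilon^{2k})$. The remaining term tends to $k(k^2-\beta^2)\ol{b_kc_k}$. By \eqref{res}, the right hand side of \eqref{green} tends to
\[
-2\pi\sum_{i,k}k(k^2-\beta_i^2)\,\ol{b_{ik}c_{ik}}=-\ol{h_\beta(\nu,\nu)}=-h_\beta(\nu,\nu).
\]
This proves \eqref{energy}.
\end{proof}

\begin{proposition}\label{prop:pos}
If $\mu$ is $h_\beta$-orthogonal to $\mathcal N$, then
\[
h_\beta(\mu,\mu)=\int_\Sigma|q_\mu|^2\rho^{-1}\,d^2z\ \ge0 .
\]
\end{proposition}

\begin{proof}
By \eqref{Wq}, $q\mu=|q|^2\rho^{-1}+\db(qW)$. Since $W$ vanishes on $\p\Sigma$, it is enough to show that $zqW\to0$ at each $p_i$.

Put $\beta=\beta_i$, and let $l$ be the smallest integer greater than $\beta$. By \eqref{res}, $b_k=0$ for $0<k<\beta$. Hence $q=O(|z|^{l-2})$ by \eqref{qexp}. Let $b_+=\sum_{k\ge l}b_kz^{k+1}$. As in the proof of Proposition \ref{prop:ker},
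\[
W=a+\bar b_0z+c_iz^{1-\beta}+2\rho^{-1}\,\ol{\p Db_+},
\]
where $c_i=0$ unless $\beta\in\Z_{>0}$. By \eqref{local}, $\p Db_+=O(|z|^{l-1})$. Therefore
\[
zqW=O(|z|^{l-\beta})+O(|z|^{2l-2}\rho^{-1}).
\]
The last term is $O(|z|^{2l-2\beta})$ if $\beta>0$, and $O(|z|^2\log^2|z|)$ if $\beta=0$. All terms tend to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Theorem \ref{thm:herm}, $\omega_\beta=\im h_\beta$, so the two forms have the same kernel. Its complex dimension is $N_0$ by Proposition \ref{prop:ker}. By Proposition \ref{prop:neg}, $\mathcal T=\mathcal N\oplus\mathcal N^\perp$, where $\mathcal N$ is negative definite of dimension $N_-$. By Proposition \ref{prop:pos}, any negative definite subspace meets $\mathcal N^\perp$ trivially, so it has dimension at most $N_-$. This proves (i).

The first assertion of (ii) is Proposition \ref{prop:ET}. It shows that $\Mon$ has open image and admits local sections. By Proposition \ref{prop:prim}, $\omega_\beta=\Mon^*\Omega$ for a unique 2-form $\Omega$ on the image. Locally $\Omega$ is the pullback of $\omega_\beta$ by a section, so it is smooth and closed. The space $\ker d\Mon$ is contained in $\ker\omega_\beta$, and both have real dimension $2N_0$. Hence they coincide, and $\Omega$ is symplectic. The reparametrization action and the Hill potentials are defined on $\M^\beta$, so \eqref{moment} descends to $\Omega$.
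\end{proof}

\begin{remark}
For the disk with one cone point at the origin and $\nu=\nu_{1k}$, one finds $u_\nu=D((\chi_1-1)z^{1-k})+\ol{Dz^{1+k}}$. Thus $b_k=1$ and $h_\beta(\nu,\nu)=2\pi k(k^2-\beta^2)$. These are the familiar coefficients of \eqref{KKS} in Fourier modes at $T=\beta^2/4$.
\end{remark}

\begin{remark}
Let $\Sigma$ be closed, and suppose that no $\beta_i$ is an integer. By Theorem \ref{thm2}, the top power of $\omega_\beta$ has the sign $(-1)^{N_-}=\operatorname{sign}\prod_i\sin\pi\beta_i$ at every point, relative to the complex orientation. This agrees with the sign of the volumes which Sauvaget \cite{Sa} defines through flat geometry, in the range of angles treated there.
\end{remark}

\subsection{Teichm\"uller spaces of the disk}

\begin{proof}[Proof of Theorem \ref{thm3}]
Comparing \eqref{moment} with \eqref{KKS}, we see that $\omega_\beta$ restricts to $\Phi^*\omega_{\rm KKS}$ on every $\wt{\Diff}(S^1)$-orbit. By equivariance, such an orbit maps onto a coadjoint orbit.

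(i) Uniformize so that $\Sigma=\{|z|\le1\}$ and $p_1=0$. The holonomy is generated by the loop around $p_1$.

Suppose that $\beta_1>0$, and take the unit disk as the target of the developing map. We can arrange that $f/z^{\beta_1}$ is holomorphic. The holomorphic function $z^{1-\beta_1}f'$ has exactly $n$ zeros, counted with multiplicity, and $zf'/f>0$ on the boundary. By the argument principle, $\arg f$ increases by $2\pi(\beta_1+n)$ along the boundary. Thus $\wt M$ is conjugate to $R_{\beta_1+n}$.

Suppose that $\beta_1=0$, and take $\HH$ as the target. We can arrange that $f+i\log z$ is holomorphic. The function $izf'$ is real on the unit circle, so it extends by reflection to a rational function. It has $n$ zeros inside the circle, $n$ outside and none on it. Its poles are double, and they are the boundary points where $f=\infty$. There are therefore $n$ such points. Since $M$ is the translation $w\mapsto w+2\pi$, the orbit is $\mathcal P_n^+$.

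In both cases, every tangent vector to $\M^\beta$ has a representative with fixed holonomy, and then $\dot f/f'$ is a periodic vector field. So the orbit directions and $\ker d\Mon$ span $\mathcal T$. Both $\omega_\beta$ and $\Phi^*\omega_{\rm KKS}$ contain $\ker d\Mon$ in their kernel. Hence they are equal.

(ii) The elliptic and exceptional orbits are given by (i) with $m=1$. For the others, fix $\alpha>0$ and $d>0$. Start with the geodesic ray from $i$ to $1$ in $\ol\HH$. Move it by $B_t=\operatorname{diag}(e^t,e^{-t})$, $0\le t\le d$. It sweeps out a half-strip with two right angles and a base of length $2d$. Then rotate the ray about its initial point through the angle $2\pi\alpha$. It sweeps out a sector, which we regard as an abstract surface if $\alpha\ge1$. Glue the last ray to the first, and fold the base of the half-strip at its midpoint.

The result is a disk with ideal boundary and two cone points, of angles $2\pi\alpha+\pi$ and $\pi$. Thus $\beta=(\alpha+\frac12,\frac12)$. By construction, the lifted boundary monodromy is $\wt M_d=B_dR_\alpha$, where $B_d$ is lifted along its one-parameter subgroup. Its trace in $\mathrm{SL}(2,\R)$ is
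\[
\Tr M_d=2\cos(\pi\alpha)\cosh d .
\]
Take $\alpha=n+\frac14$ with $n\ge0$, or $\alpha=n-\frac14$ with $n\ge1$. Then $|\Tr M_d|=\sqrt2\cosh d$. As $\cosh d$ increases from $1$ to $\sqrt2$, the element $\wt M_d$ is elliptic and $\tau$ moves continuously from $n\pm\frac14$ to $n$. At $\cosh d=\sqrt2$ the element is not central, since it moves $i$. It therefore gives the orbit $\mathcal P_n^\pm$. For larger $d$ it is hyperbolic with $\tau=n$, and its translation length takes all positive values. We obtain all the orbits $\mathcal H_{n,\ell}$, which completes the list in Section \ref{sec:orbits}.

A disk with two marked points has one real conformal modulus, so the $\wt{\Diff}(S^1)$-orbits have codimension one. For $m\le1$ only orbits of constant potentials occur, by (i).
\end{proof}

We finish by showing that Theorem \ref{thm2}(ii) cannot be made global. The argument for non-injectivity follows the one given by Mondello \cite{Mo} for closed surfaces.

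\begin{proposition}\label{prop:global}
For the disk with $\beta=(\frac34,\frac12)$, the local diffeomorphism $\Mon$ is not injective, and its image is not a connected component of $\M^\beta$.
\end{proposition}

\begin{proof}
Use the surfaces above with $\alpha=\frac14$. Choose $d$ such that $M_d$ has finite order $j$ in $G$. The reparametrization $x\mapsto x+2\pi j$ fixes the monodromy datum. On Teichm\"uller space it acts as a non-zero power of the boundary Dehn twist, which is a non-trivial mapping class. It has no fixed points, because a biholomorphism fixing the boundary pointwise is the identity. So $\Mon$ is not injective.

Now let $d\to0$, with the boundary parametrized so that $T$ is constant. The data converge in $\M^\beta$ to a datum whose holonomy fixes $i$, and is therefore abelian. On the other hand, any conformal disk has a reflection fixing both marked points. It is an isometry by Theorem \ref{thm:unif}(i), so its axis contains a geodesic segment from $p_1$ to $p_2$. The holonomy then contains two non-trivial rotations with distinct centres, and these do not commute. Hence the image of $\Mon$ is not closed.
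\end{proof}

\appendix
\section{Hyperbolic cone metrics on surfaces with boundary}\label{app}

Existence and uniqueness results of this kind go back to Heins \cite{He}; see also \cite{HT}, and \cite{KRR} for the boundary behaviour. We include a proof because we need smooth dependence at the boundary and for all angles. We use three known results.
\begin{itemize}
\item Under \eqref{GB}, a closed Riemann surface carries a conformal hyperbolic metric with the prescribed cone points and cusps \cite{He}.
\item Near a cone point or a cusp, a conformal hyperbolic metric equals $g^{\beta_i}$ in a suitable holomorphic coordinate \cite{FSX}.
\item For a smooth family of complex structures on a closed disk, the normalized Riemann maps form a smooth family of diffeomorphisms; see \cite{AB,ES}.
\end{itemize}

\subsection{The maximum principle}
Fix a complex structure on $\Sigma$. Choose holomorphic coordinates at the $p_i$, and holomorphic collar coordinates $z=x+iy$ with $x\in\R/2\pi\Z$ and $0\le y\le y_0$. Let $g_*$ be a conformal metric on $\Sigma^\circ$ which equals $g^{\beta_i}$ near $p_i$ and $|dz|^2/y^2$ on the collars. Call a conformal metric $g$ \emph{comparable} if $\log(g/g_*)$ is bounded.

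\begin{lemma}\label{lem:max}
Let $g$ be a comparable metric on an open set $O\subset\Sigma^\circ$. Let $v$ be bounded and continuous on the closure of $O$ in $\Sigma^\circ$, and smooth on $O$. If $\Delta_gv\ge2v$ on $O$ and $v\le0$ on the frontier of $O$ in $\Sigma^\circ$, then $v\le0$.
\end{lemma}

\begin{proof}
Choose a smooth function $\psi\ge0$ equal to $-\log|z|$ near $P$ and to $-\log y$ near $\p\Sigma$. It is proper on $\Sigma^\circ$, and $\Delta_g\psi\le C$ for some $C>0$. If $v-\epsilon\psi$ is positive somewhere, it attains its maximum at a point of $O$. At that point $2v\le\Delta_gv\le\epsilon C$. Hence $v-\epsilon\psi\le\epsilon C/2$ everywhere. Let $\epsilon\to0$.
\end{proof}

If $g$ and $e^{2v}g$ are both hyperbolic, then $\Delta_gv=e^{2v}-1\ge2v$. The lemma therefore gives a comparison principle for comparable hyperbolic metrics. In particular, there is at most one such metric on $\Sigma^\circ$.

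\subsection{Proof of Theorem \ref{thm:unif}}
\emph{Existence.} We may assume that $r\ge1$. Let $K_*$ be the curvature of $g_*$. We need a bounded solution of
\[
\Delta_{g_*}v=e^{2v}+K_* .
\]
Choose $\chi\in C_c^\infty(\Sigma^\circ)$ with $\chi\ge|K_*+1|$. By conformal invariance, the Dirichlet problem $\Delta_{g_*}w=\chi$, $w|_{\p\Sigma}=0$ has a solution which is smooth on $\Sigma$, and $w\le0$. Then $w$ is a subsolution and $-w$ is a supersolution. The method of sub- and supersolutions, applied on an exhaustion of $\Sigma^\circ$, gives a solution with $w\le v\le-w$. The metric $g=e^{2v}g_*$ is hyperbolic and comparable. It has normal coordinates by \cite{FSX}.

\emph{Boundary regularity.} For $a$ large and $b<\pi/y_0$ close to $\pi/y_0$, the inequalities
\[
\frac{a^2|dz|^2}{\sinh^2(ay)}\le g\le\frac{b^2|dz|^2}{\sin^2(by)}
\]
hold at $y=y_0$. By comparison they hold on the whole collar, so $v=O(y^2)$. Interior estimates for $y^2(v_{xx}+v_{yy})=e^{2v}-1$ on disks of radius $y/2$ give $\p v=O(y)$ and $\p^2v=O(1)$. The Schwarzian derivative of the developing map,
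\[
S=2\p^2v-2(\p v)^2-2i\,\p v/y,
\]
is therefore bounded.

On a small half-disk, the solutions of $\psi''+\frac12S\psi=0$ then extend to the boundary together with their first derivatives. Take the unit disk as the target, and write $f=\psi_1/\psi_2$ with Wronskian one. Since $|\psi_1|\le|\psi_2|$, the function $\psi_2$ has no zeros on the closed half-disk. Thus $f$ and $f'$ extend continuously, and $f'\ne0$. As $2|f'|/(1-|f|^2)\to\infty$, we have $|f|=1$ on $y=0$. By Schwarz reflection, $f$ extends holomorphically across the boundary. In particular, $g$ is a $0$-metric. This proves (i) and (ii).

\emph{Smooth dependence.} Let $I_t$ be a smooth family of complex structures. By the Riemann mapping theorem with parameters, applied to small disks and to capped collars, the holomorphic coordinates near $P$ and $\p\Sigma$ can be chosen smoothly in $t$. After pulling back by a smooth family of diffeomorphisms of $(\Sigma,P)$, we may assume that $I_t=I_0$ outside a compact set $C'\subset\Sigma^\circ$. Choose a smooth family of $I_t$-conformal metrics $\hat g_t$ which equal the hyperbolic metric $g_0$ outside $C'$ and at $t=0$.

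Let $C\subset\Sigma^\circ$ be a compact neighbourhood of $C'$. Let $\mathcal B$ be the Banach algebra of bounded continuous functions on $\Sigma^\circ$ which are $\frac12$-H\"older on $C$. Give $\mathcal D=\{v\in\mathcal B:\Delta_{g_0}v\in\mathcal B\}$ the graph norm. By the Schauder estimates,
\[
(t,v)\longmapsto\Delta_{\hat g_t}v-e^{2v}-K_{\hat g_t}
\]
is a smooth map with values in $\mathcal B$, for $v\in\mathcal D$. Its derivative in $v$ at $(0,0)$ is $\Delta_{g_0}-2$. This operator is injective by Lemma \ref{lem:max}. It is also surjective: the solutions of $(\Delta_{g_0}-2)v=\varphi$ with zero boundary values on an exhaustion are bounded by $\frac12\sup|\varphi|$, and a subsequence converges. By the implicit function theorem, uniqueness and elliptic regularity, the hyperbolic metrics $g_t$ form a smooth family on $\Sigma^\circ$. The same then holds for suitably chosen developing maps $f_t$.

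On a collar, $S_t$ extends by reflection to a holomorphic function on a fixed annulus $|y|\le y_1$. It is smooth in $t$ on $|y|=y_1$, and hence on the whole annulus by Cauchy's formula. Solving the differential equation shows that $f_t$ is a smooth family up to the boundary.

At a point with $\beta_i>0$, the value $f_t(p_i)$ is smooth in $t$. Indeed, it is the centre of the local holonomy if $\beta_i\notin\Z$, and it is given by a Cauchy integral otherwise. Move this value to the centre of the unit disk. Then $f_t/z^{\beta_i}$ is holomorphic on a fixed coordinate disk and non-zero at the origin, and it is smooth in $t$ by Cauchy's formula. So $z(f_t/z^{\beta_i})^{1/\beta_i}$ is a smooth family of normal coordinates. At a cusp, conjugate the local holonomy smoothly to $w\mapsto w+2\pi$ and apply the same argument to the normal coordinate $e^{if_t}$. This proves (iii). \qed

\end{document}
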